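\documentclass[12pt]{article}

\usepackage{parskip}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Pseudoconcave CR Manifolds with Only Constant CR Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M\subset\C^n$ be a smooth generic CR manifold of any CR dimension
$m\geq1$ and any CR codimension $d\geq1$. Suppose that one of its Levi
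forms at a point $p$ has one negative and $m-1$ positive eigenvalues. We
prove that near $p$ the structure of $M$ is a smooth limit of formally
integrable CR structures for which every CR function, on every open set,
is locally constant. This carries the theorems of Nirenberg and of
Jacobowitz and Treves from dimension three to overdetermined systems,
where the general results gave only the failure of embeddability.
Applications are made to partial integrability, to quasianalytic classes
and to complex manifolds with boundary. We obtain compact examples of
hypersurface type in every odd dimension at least five, as well as
Levi degenerate examples.
\end{abstract}

\section{Introduction}

The purpose of this article is to show that the total absence of
nonconstant CR functions is a phenomenon of every CR dimension. In real
dimension three it was discovered by Nirenberg \cite{N}, who perturbed the
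Lewy operator so that all solutions near one point are constant.
Jacobowitz and Treves \cite{JT1}, \cite{JT2} showed that three-dimensional
structures having this property at {\it all} points are dense. See
\cite{R} and \cite{Cu} for further constructions in dimension three, and
\cite{HN3} for a single vector field in any dimension.

In CR dimension $m\geq2$ a perturbation has to respect the integrability
conditions, and these often force local embeddability. This is so for
strictly pseudoconvex structures of dimension at least seven (\cite{K},
\cite{A}, \cite{W}) and for nondegenerate structures of hypersurface type
with at least three eigenvalues of each sign \cite{C}. The classical
counterexamples are Lorentzian. A Lorentzian CR manifold can be perturbed
so that it is no longer embeddable at a given point (see \cite{JT2} for
hypersurfaces, and \cite{M}, \cite{HN3} for higher codimension). On the
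compact Lorentzian quadric, Hill and Nacinovich \cite{HN3} obtain this
at all points of a hyperplane section. They point out that their results
for systems fall short of those for one vector field. Nowhere embeddable
examples are furnished by LeBrun's twistor CR manifolds \cite{L}, of
dimension five, and by the line bundles of Brinkschulte and Hill
\cite{BH}, which retain the CR functions of the base. Products of
three-dimensional examples have only constant CR functions, but their
codimension equals their CR dimension. We know of no earlier structure of
hypersurface type and dimension at least seven without nonconstant local
CR functions, nor of a density theorem for general Lorentzian manifolds
with $m\geq2$. Both are provided here.

A {\it CR structure} of type $(m,d)$ on a manifold $M$ of dimension $2m+d$
is a smooth subbundle $T^{0,1}M\subset\C\otimes TM$ of rank $m$ whose
sections are closed under brackets, and which intersects its conjugate
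$T^{1,0}M$ trivially. We always assume $m,d\geq1$. The characteristic
bundle $H^0M$ consists of the real covectors annihilating $T^{0,1}M$. For
$\xi\in H^0_pM$, the Levi form is the hermitian form
\[
\cL_{M,\xi}(X,Y)=\frac i2\,\xi([X,\overline Y]),\qquad X,Y\in T^{1,0}_pM,
\]
computed with any extensions of $X,Y$ to sections of $T^{1,0}M$. We write
$\cL_{M,\xi}(X)$ for $\cL_{M,\xi}(X,X)$. One calls $M$ {\it Lorentzian} at
$p$ if some $\cL_{M,\xi}$, $\xi\in H^0_pM$, has one negative and $m-1$
positive eigenvalues, and {\it strictly pseudoconcave} at $p$ if every
$\cL_{M,\xi}$ with $0\neq\xi\in H^0_pM$ has a negative eigenvalue. Borrowing a
term from \cite{JT2}, we call a CR structure {\it aberrant} if every
$\cC^1$-smooth CR function on an open subset is locally constant.

Our main result reads as follows.

\begin{theorem}\label{main}
Let $M\subset\C^n$ be a smooth generic CR manifold of type $(m,d)$ which
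is Lorentzian at $p$. Then $p$ has a neighborhood $\Omega$ in $M$ such
that the CR structure of $M$ is the limit in $\cC^\infty(\overline\Omega)$ of
aberrant CR structures on $\Omega$ of type $(m,d)$, all of which agree with
it to infinite order at $p$.

If $M$ is also strictly pseudoconcave at $p$, for instance if $d=1$ and
$m\geq2$, one can moreover arrange that all CR distributions of these
structures, on all open sets, are locally constant.
\end{theorem}

Every abstract CR structure agrees to infinite order at a given point with
an embeddable one \cite{HN3}. Hence no condition on the Taylor series at a
Lorentzian point can guarantee even one nonconstant CR function. There is
also a global statement.

\begin{theorem}\label{global}
Let $m\geq2$ and
\[
W=\big\{[x_0:x_1:y_1:\dots:y_m]\in\P^{m+1}:\ |y|^2\leq|x_0|^2+|x_1|^2\big\}.
\]
The complex structure of $W$ is the limit in $\cC^\infty(W)$ of integrable
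almost complex structures with the following property: for the CR
structure induced on the quadric $Q=\partial W$, every CR distribution on
an open subset of $Q$ is locally constant.
\end{theorem}

Hill \cite{H} found that the Newlander--Nirenberg theorem can fail up to
the boundary. In Theorem \ref{global} the boundary is compact and Levi
nondegenerate, and at no boundary point is there even one coordinate
function that is holomorphic inside and $\cC^1$ up to the boundary.

The method resembles that of the extension theorem of Altomani, Hill, Nacinovich
and Porten \cite{AHNP}. These authors make one more direction complex
tangent, and find in the Levi form of the enlarged manifold the sign that
was missing before. Their device is that a null vector outside the kernel
makes a hermitian form indefinite; we borrow it for the Levi degenerate
case. We use a similar enlargement to define
the deformations. We first drop one complex direction from $M$, which
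gives a CR manifold $\Sigma$ with a semidefinite Levi form, and then put a
direction back in a different way. The possible ways are parameterized by
a {\it linear} space of CR functions on $\Sigma$, so that integrability is
no longer an obstacle to a category argument. These functions can be
singular in a codirection in which the opposite sign of the enlarged Levi
form forbids singularities of solutions. We measure this conflict with
Gaussian test functions, following H\"ormander \cite{Ho} and \cite{AFN}.
The use of Baire's theorem, and of perturbations tied to the level sets of
one CR coordinate, goes back to \cite{JT1}, \cite{JT2}.

Sections 2--4 contain the proof of Theorem \ref{main}. In Section 5 we
prescribe the number of independent CR functions, and show that no
regularity weaker than analyticity prevents aberrancy. Theorem
\ref{global} is proved in Section 6. Section 7 gives Levi degenerate
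examples.

\section{Preliminaries}

Let $S$ be a CR manifold and $g$ a smooth CR function with $g(q)=0$ whose
differential $\xi=dg(q)$ is real. Then $\xi\in H^0_qS$, and $q$ is a critical
point of $\im g$. For a section $X$ of $T^{1,0}S$ we have
$\overline Xg=X\overline g=0$, whence
\begin{equation}\label{hess}
X\overline X(\im g)(q)=\cL_{S,\xi}(X).
\end{equation}
In particular $\cL_{S,\xi}\geq0$ if $\im g\geq0$ near $q$. We need the
following standard partial converse.

\begin{lemma}\label{peak}
Let $S\subset\C^N$ be a smooth generic CR manifold, and let $\xi_0\in H^0_pS$
have positive definite Levi form (a void condition if $S$ is totally
real). There are neighborhoods $V$ of $p$ in $S$ and $\Gamma$ of $\xi_0$ in
$H^0S$, and a constant $c>0$, such that for every $\xi\in\Gamma$, with base point
$q$, some holomorphic polynomial $h$ satisfies
\[
h(q)=0,\qquad dh(q)|_{T_qS}=\xi,\qquad \im h(x)\geq c|x-q|^2\ \mbox{ for }x\in V.
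\]
\end{lemma}

{\bf Proof:}
Take complex affine coordinates $(\sigma,\eta)$ centered at $q$ and
depending smoothly on $q$, in which $S$ is a graph
$\im\eta=\varphi(\sigma,s)$, $s=\re\eta$, with $\varphi(0)=0$, $d\varphi(0)=0$.
Then $\xi=\gamma\cdot ds$ with $\gamma$ real. By (\ref{hess}), the quadratic
part of $\gamma\cdot\varphi$ equals $\cL_{S,\xi}(\sigma)+\im P(\sigma,s)$ for a
complex quadratic polynomial $P$. The function
$h=\gamma\cdot\eta-P(\sigma,\eta)+i\sum\eta_j^2$ satisfies on $S$
\[
\im h=\cL_{S,\xi}(\sigma)+|s|^2+O(|\sigma|^3+|s|^3),
\]
uniformly for $\xi$ near $\xi_0$. $\Box$

From now on $M\subset\C^n$ is smooth and generic of type $(m,d)$, so that
$n=m+d$. We single out the coordinate $w=z_1$, and assume that $dw$ does not
vanish identically on any $T^{1,0}_qM$. The level sets of $w$ in $M$ are
called {\it leaves}. Put
\[
z_0=\overline w .
\]
Then $dz_0,\dots,dz_n$ are pointwise independent on $M$. Hence
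$(z_0,\dots,z_n)$ embeds $M$ as a generic submanifold $\Sigma\subset\C^{n+1}$
of CR dimension $m-1$. We identify $\Sigma$ with $M$ as a smooth manifold.
The bundle $T^{0,1}\Sigma$ is the part of $T^{0,1}M$ tangent to the leaves.
Choose smooth complex vector fields $D_0,\dots,D_n$ on $M$ with
$D_jz_k=\delta_{jk}$. A $\cC^1$ function $u$ is CR on $\Sigma$ exactly when
$du=\sum_{j=0}^n(D_ju)\,dz_j$.

Let $a=(a_1,\dots,a_n)$ be a smooth map which is CR on $\Sigma$. The forms
\[
\theta^a_j=dz_j-a_j\,dz_0,\qquad j=1,\dots,n,
\]
have the annihilator
\[
E_a=T^{0,1}\Sigma\oplus\C\Big(D_0+\sum_{j=1}^na_jD_j\Big).
\]
This bundle is {\it always} closed under brackets, because
\begin{equation}\label{int}
d\theta^a_j=-\sum_{k=1}^n(D_ka_j)\,\theta^a_k\wedge dz_0 .
\end{equation}
We call $a$ {\it small} if $|a_1|<1$ and $E_a\cap\overline{E_a}=0$ at every
point. Over a compact set this holds when $\sup|a|$ is small enough. For
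small $a$, the bundle $E_a$ is the $(0,1)$ bundle of a CR structure $M_a$ of
type $(m,d)$, and $M_0=M$. We write $\cL^a_\xi$ for the Levi forms of $M_a$.
A $\cC^1$-smooth CR function $u$ of $M_a$ satisfies
\begin{equation}\label{du}
du=\sum_{j=1}^n(D_ju)\,\theta^a_j .
\end{equation}

Fix an open set $\Omega\subset M$. A {\it barrier} at $q\in\Omega$ is a
holomorphic polynomial $h$ on $\C^{n+1}$ with $h(q)=0$ and $\im h\geq0$ on
$\Omega$. Its differential $dh(q)$, always restricted to $T_qM$, belongs to
$H^0_q\Sigma$. The barrier is {\it adapted} to $a$ if $dh(q)$ is a nonzero
element of $H^0_qM_a$.

\begin{lemma}\label{adapt}
Let $a$ be small, and let $h$ be a barrier at $q$ whose differential does
not vanish on the tangent space of the leaf through $q$. Then there is a
barrier at $q$ which is adapted to $a$ and agrees with $h$ on that leaf.
\end{lemma}

{\bf Proof:}
Add to $h$ the polynomial $\gamma(z_1-z_1(q))+\overline\gamma(z_0-z_0(q))$, which is
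real on $M$. This adds $\gamma a_1(q)+\overline\gamma$ to
$(D_0+\sum a_jD_j)h(q)$. Since $|a_1(q)|<1$, every complex number is of this
form. $\Box$

Fix also a smooth function $\vartheta$ of $w\in\C$ which is real analytic and
nonzero for $w\neq0$. Let $\cP$ be the linear span of the maps
$\vartheta\,e^{i\lambda h}P$, where $\lambda\geq0$, $h$ is a barrier at some point of
$\Omega$, and $P:\C^{n+1}\to\C^n$ is a polynomial map. Let $\e_1,\dots,\e_n$ be
the standard basis of $\C^n$. A Fr\'echet space $\cB$ of smooth maps
$\Omega\to\C^n$ is called {\it admissible} if it has the following properties.
\begin{itemize}
\item[{\bf (a)}] $\cP$ is a dense subspace of $\cB$.
\item[{\bf (b)}] Convergence in $\cB$ implies $\cC^1$ convergence on compact
subsets of $\Omega$.
\item[{\bf (c)}] For each barrier $h$, each $k$ and each $\delta>0$, the maps
$e^{-\delta\lambda}\vartheta e^{i\lambda h}\e_k$ tend to $0$ in $\cB$ as $\lambda\to\infty$.
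\end{itemize}
By {\bf (a)} and {\bf (b)}, all elements of $\cB$ are CR on $\Sigma$. Our
results will be derived from the following more precise statement, in
which the Levi forms may degenerate.

\begin{theorem}\label{generic}
Let $\cB$ be admissible and let $\cO\subset\cB$ be an open set of small maps.
Assume that for every $a\in\cO$ and $q\in\Omega$ there is a barrier $h$ at $q$,
adapted to $a$, such that $\cL^a_{dh(q)}$ is not positive definite. Then
$M_a$ is aberrant for all $a$ in a dense $G_\delta$ subset of $\cO$.
\end{theorem}

Let us deduce Theorem \ref{main}. Assume $p=0$, and let $\xi_0\in H^0_pM$ have
Lorentzian Levi form. After a linear change of coordinates,
$\cL_{M,\xi_0}$ is positive definite on the hyperplane $\{dw=0\}$ of
$T^{1,0}_pM$. Shrink $M$ so that $\Sigma$ is defined. Lemma \ref{peak} applies
to $\Sigma$ and $\xi_0$ and gives $V$ and $\Gamma$, which we take open. Extend
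$\xi_0$ to a smooth section $\xi(q)$ of $H^0M$. Choose a coordinate ball
$\Omega\Subset V$ about $p$ so small that, for $q\in\overline\Omega$, we have
$\xi(q)\in\Gamma$ and $\cL_{M,\xi(q)}$ has a negative eigenvalue.

Take $\vartheta=\exp(-1/|w|^2)$, and let $\cB$ be the closure of $\cP$ in
$\cC^\infty(\overline\Omega,\C^n)$. As $|e^{i\lambda h}|\leq1$ on $\overline\Omega$, the
$\cC^l$ norm of $e^{i\lambda h}$ is $O(\lambda^l)$. Thus $\cB$ is admissible. Its
elements vanish to infinite order at $p$.

The bundle $H^0M_a\subset H^0\Sigma$ and its Levi forms depend continuously on
$a\in\cC^1(\overline\Omega)$. So if $a$ lies in a sufficiently small neighborhood
$\cO$ of $0$ in $\cB$, then at every $q\in\Omega$ there is a covector
$\xi\in\Gamma\cap H^0_qM_a$ for which $\cL^a_\xi$ has a negative eigenvalue.
Lemma \ref{peak} supplies a barrier with $dh(q)=\xi$. Now Theorem
\ref{generic} gives aberrant structures $M_a$ with $a\to0$.

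If $M$ is strictly pseudoconcave at $p$, we shrink $\Omega$ and $\cO$ so that
all $M_a$, $a\in\cO$, are strictly pseudoconcave everywhere. On an abstract
strictly pseudoconcave CR manifold all CR distributions are smooth
(\cite{HN1}, \cite{HN2}). This gives the last assertion of Theorem
\ref{main}.

\section{Proof plan for Theorem \ref{generic}}

The proof has three steps. The estimate stated in the second is proved in
Section 4.

{\bf Step 1:} {\it A negative eigenvalue.}
Here we use the null vector argument of \cite[Section 3]{AHNP}.

\begin{lemma}\label{null}
Let $a\in\cO$, $q\in\Omega$, $w(q)\neq0$, and let $\xi\in H^0_qM_a$ be a nonzero
covector whose Levi form is not positive definite. Then there are
$b\in\cP$, arbitrarily close to $0$ in $\cB$, such that $b(q)=0$ and
$\cL^{a+b}_\xi$ has a negative eigenvalue.
\end{lemma}

{\bf Proof:}
If $\cL^a_\xi$ has a negative eigenvalue, take $b=0$. Otherwise it is
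semidefinite and has a vector $X\neq0$ in its kernel.

Let $b(q)=0$. Then $E_{a+b}$ and $E_a$ have the same fiber at $q$. If $Y$ is a
section of $\overline{E_a}$, then $\overline Y+\overline{dw(Y)}\sum b_jD_j$ is a
section of $E_{a+b}$. Computing brackets at $q$, we find
\[
\cL^{a+b}_\xi(X,Y)=\cL^a_\xi(X,Y)
+\frac i2\Big(\beta(X)\overline{dw(Y)}-dw(X)\overline{\beta(Y)}\Big),
\]
where $\beta=\sum_{j\geq1}\xi(D_j)\,db_j(q)$. Since $\xi\neq0$ annihilates $E_a$,
some $\xi(D_j)$, $j\geq1$, is nonzero. Since $X\notin T^{0,1}\Sigma$, some
$dz_l(X)$, $0\leq l\leq n$, is nonzero. With
$b=\gamma\vartheta\,(z_l-z_l(q))\e_j$ and small $\gamma\in\C$, we can therefore make
$\beta(X)$ nonzero with any prescribed argument.

If $dw(X)\neq0$, we choose the argument so that
\[
\cL^{a+b}_\xi(X)=-\im\big(\beta(X)\overline{dw(X)}\big)<0.
\]
If $dw(X)=0$, then $X$ remains a null vector. But
$\cL^{a+b}_\xi(X,Y)\neq0$ whenever $dw(Y)\neq0$, and such $Y$ exist. A
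hermitian form with a null vector outside its kernel takes both signs.
$\Box$

{\bf Step 2:} {\it Suppressing one derivative at one point.}

\begin{proposition}\label{est}
Let $a\in\cO\cap\cP$, $q\in\Omega$ and $w(q)\neq0$. Let $h$ be a barrier at $q$,
adapted to $a$, such that $\cL^a_{dh(q)}$ has a negative eigenvalue, and let
$U\Subset\Omega$ be an open neighborhood of $q$. Then there are a barrier
$\tilde h$ at $q$ and constants $c,C,\lambda_0>0$ with the following property.
Let $1\leq k\leq n$, $\lambda\geq\lambda_0$, and put
\[
a^\lambda=a+e^{-c\lambda}\,\vartheta\,e^{i\lambda\tilde h}\,\e_k .
\]
If $a'\in\cO$ and $\sup_U|a'-a^\lambda|<e^{-2c\lambda}$, then every $\cC^1$-smooth CR
function $u$ of $M_{a'}$ defined near $\overline U$ satisfies
\[
|D_ku(q)|\leq2\sup_U|D_ku-D_ku(q)|
+C\lambda^{(d+2)/2}e^{-c\lambda}\|u\|_{\cC^1(\overline U)}.
\]
\end{proposition}

{\bf Step 3:} {\it The category argument.}
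Choose a countable dense set of points $q\in\Omega$ with $w(q)\neq0$. For each
of them choose a decreasing basis $U_\nu\Subset\Omega$, $\nu\geq1$, of open
neighborhoods. Let $\cO(q,k,\nu)$ be the interior of the set of those
$a\in\cO$ for which every $\cC^1$-smooth CR function $u$ of $M_a$ defined near
$\overline{U_\nu}$ satisfies
\begin{equation}\label{baire}
|D_ku(q)|\leq2\sup_{U_\nu}|D_ku-D_ku(q)|+\frac1\nu\|u\|_{\cC^1(\overline{U_\nu})}.
\end{equation}

We claim that $\cO(q,k,\nu)$ is dense in $\cO$. By {\bf (a)}, any nonempty open
subset $\cO'\subset\cO$ contains some $a\in\cP$. Take a barrier $h$ at $q$ as in
the hypothesis of Theorem \ref{generic}. By Lemma \ref{null} we may replace
$a$ by an element of $\cO'\cap\cP$ with the same value at $q$, so that $h$ is
still adapted and $\cL^a_{dh(q)}$ has a negative eigenvalue. Apply
Proposition \ref{est} with $U=U_\nu$. For large $\lambda$, property {\bf (c)}
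gives $a^\lambda\in\cO'$, and the proposition together with {\bf (b)} gives
$a^\lambda\in\cO(q,k,\nu)$. This proves the claim.

By Baire's theorem, the intersection of all $\cO(q,k,\nu)$ is a dense
$G_\delta$ in $\cO$. Let $a$ belong to it, and let $u$ be a $\cC^1$-smooth CR
function of $M_a$ on an open set. If $q$ is one of the chosen points and
lies in that set, then (\ref{baire}) holds for all large $\nu$. Its right
side tends to $0$ as $\nu\to\infty$. Hence $D_ku(q)=0$ for $k=1,\dots,n$, and
$du(q)=0$ by (\ref{du}). By continuity $du=0$. Thus Theorem \ref{generic}
follows from Proposition \ref{est}.

\section{Gaussian test functions}

{\bf Proof of Proposition \ref{est}:}
We will integrate over a submanifold of CR dimension one that realizes the
negative eigenvalue. There the oscillation of $e^{i\lambda h}$ can be cancelled
by a bounded CR function. Put $\xi=dh(q)$.

First we embed $M_a$ near $q$. Since $a\in\cP$ and $w(q)\neq0$, the map $a$ is
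the restriction to $\Sigma$ of a map holomorphic near $q$ in $\C^{n+1}$. The
holomorphic vector field
$\partial/\partial z_0+\sum_{j\geq1}a_j\,\partial/\partial z_j$ has $n$ first integrals
$\zeta_1,\dots,\zeta_n$ which vanish at $q$ and have independent
differentials. On $M$ near $q$, the $d\zeta_j$ span the same bundle as the
$\theta^a_j$. So $\zeta$ is a local generic CR embedding of $M_a$ in $\C^n$.

Choose $X\in T^{1,0}_qM_a$ with $\cL^a_\xi(X)<0$. By (\ref{hess}), applied to
$h$ on $\Sigma$, the form $\cL^a_\xi$ is nonnegative on $T^{1,0}_q\Sigma$. It
follows that
\begin{equation}\label{transv}
dw(X)\neq0 .
\end{equation}
After a linear change, write
$\zeta=(\sigma,\zeta',\eta)\in\C\times\C^{m-1}\times\C^d$, where $X=\partial/\partial\sigma$
and $M_a$ is a graph $\im\eta=\varphi(\sigma,\zeta',\re\eta)$ with $\varphi(0)=0$,
$d\varphi(0)=0$. Let $R$ be a small piece of $M_a\cap\{\zeta'=0\}$ around $q$,
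contained in $U$. It is a generic submanifold of $\C^{1+d}$ of CR dimension
one and real dimension $d+2$. We use $x=(\sigma,s)$, $s=\re\eta$, as
coordinates on $R$ and to orient it. Set
\[
\Upsilon=d\sigma\wedge d\eta_1\wedge\dots\wedge d\eta_d .
\]
On $R$ we have $\theta^a_j\wedge\Upsilon=0$ for all $j$. On the other hand
$dz_0\wedge\Upsilon\neq0$ at $q$, since $\overline X$ spans the kernel of $\Upsilon$
and $dz_0(\overline X)\neq0$ by (\ref{transv}).

Next we construct the phase. The Levi form of $R$ at $-\xi|_{T_qR}$ is
positive. Lemma \ref{peak} gives a polynomial $g(\sigma,\eta)$ with $g(0)=0$,
$dg(0)=-\xi$ on $T_qR$, and $\im g\geq c_0|x|^2$ on $R$ near $q$, where
$c_0>0$. For $K>0$ put
\[
\tilde g=g+iK\sum_{j=1}^d\eta_j^2,\qquad
\tilde h=h+iK(z_1-z_1(q))(z_0-z_0(q)).
\]
Then $\tilde h$ is a barrier at $q$. Since $\im\eta=O(|x|^2)$ on $R$, we have
$\im\tilde g\geq c_0|x|^2/2$ on a neighborhood of $q$ in $R$, depending on
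$K$. The function $\phi=(\tilde g+\tilde h)|_R$ vanishes to second order at
$q$. Its quadratic part is
\[
\phi_2=\psi+iK\Pi,\qquad\Pi=|ds|^2+|dw|^2,
\]
where $\psi$ is a quadratic form on $T_qR$, independent of $K$, with
$\im\psi\geq0$.

The form $\Pi$ is positive definite. Indeed, a real vector in the kernel of
$ds$ has the form $tX+\overline t\,\overline X$, and $dw$ takes on it the value
$t\,dw(X)+a_1(q)\overline{t\,dw(X)}$. This is nonzero for $t\neq0$, by
(\ref{transv}) and because $|a_1(q)|<1$. Substituting $x/\sqrt K$ for $x$,
we see that both $\int e^{i\phi_2}dx$ and $\int|e^{i\phi_2}|dx$, multiplied by
$K^{(d+2)/2}$, tend to $\int e^{-\Pi}dx$ as $K\to\infty$. We fix $K$ so large
that
\begin{equation}\label{ratio}
\int_{T_qR}|e^{i\phi_2}|\,dx<2\,\Big|\int_{T_qR}e^{i\phi_2}dx\Big| .
\end{equation}

Choose $\chi\in\cC^\infty_c(R)$ with $0\leq\chi\leq1$ and $\chi=1$ near $q$, such
that $\im\tilde g\geq c_0|x|^2/2$ on its support. Let $2c>0$ be the minimum
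of $\im\tilde g$ on the support of $d\chi$. Consider on $R$ the complex
measures
\[
\mu_\lambda=\chi\,\vartheta\,e^{i\lambda\phi}\,dz_0\wedge\Upsilon .
\]
Let $\kappa\neq0$ be the coefficient of $dx$ in $\vartheta\,dz_0\wedge\Upsilon$ at
$q$. As $\im\phi\geq\im\tilde g$, the substitution of $x/\sqrt\lambda$ for $x$ and
dominated convergence give
\[
\lambda^{\frac{d+2}2}\mu_\lambda(R)\to\kappa\int e^{i\phi_2}dx,\qquad
\lambda^{\frac{d+2}2}|\mu_\lambda|(R)\to|\kappa|\int|e^{i\phi_2}|dx .
\]
By (\ref{ratio}) there are $\lambda_0,c_1>0$ such that, for $\lambda\geq\lambda_0$,
\begin{equation}\label{mass}
|\mu_\lambda|(R)\leq2|\mu_\lambda(R)|,\qquad
|\mu_\lambda(R)|\geq c_1\lambda^{-(d+2)/2}.
\end{equation}

Finally, let $a'$ and $u$ be as in the proposition. The constants $C_j$ below
do not depend on $\lambda$, $a'$ or $u$. Since $d\tilde g\wedge\Upsilon=0$, Stokes'
formula yields
\[
\Big|\int_R\chi e^{i\lambda\tilde g}\,du\wedge\Upsilon\Big|
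=\Big|\int_Ru\,e^{i\lambda\tilde g}\,d\chi\wedge\Upsilon\Big|
\leq C_1e^{-2c\lambda}\sup_U|u| .
\]
We have $\theta^{a'}_j=\theta^a_j-(a'_j-a_j)dz_0$. Hence (\ref{du}), applied to
$M_{a'}$, shows that on $R$
\[
du\wedge\Upsilon=-\sum_{j=1}^n(a'_j-a_j)(D_ju)\,dz_0\wedge\Upsilon .
\]
Split $a'-a=e^{-c\lambda}\vartheta e^{i\lambda\tilde h}\e_k+(a'-a^\lambda)$. As
$|\chi e^{i\lambda\tilde g}|\leq1$, the second summand contributes at most
$C_2e^{-2c\lambda}\|u\|_{\cC^1(\overline U)}$ to the integral. Therefore
\[
\Big|\int_RD_ku\,d\mu_\lambda\Big|\leq C_3e^{-c\lambda}\|u\|_{\cC^1(\overline U)},
\]
and consequently
\[
|D_ku(q)|\,|\mu_\lambda(R)|\leq|\mu_\lambda|(R)\sup_U|D_ku-D_ku(q)|
+C_3e^{-c\lambda}\|u\|_{\cC^1(\overline U)} .
\]
Divide by $|\mu_\lambda(R)|$ and use (\ref{mass}). This proves the proposition,
and with it Theorems \ref{generic} and \ref{main}. $\Box$

\section{Applications to partial integrability and regularity}

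Between embeddable and aberrant structures lie those with a given number
of independent CR functions. Each number occurs, on all open sets at once.
We keep the coordinates and the set $\Omega$ used to deduce Theorem
\ref{main}.

\begin{corollary}
Let $M$ be as in Theorem \ref{main} and $0\leq r<n$. The structure of $M$ is
the limit in $\cC^\infty(\overline\Omega)$ of CR structures for which
$z_1,\dots,z_r$ are CR functions, while every $\cC^1$-smooth CR function $u$
on an open set satisfies $du\wedge dz_1\wedge\dots\wedge dz_r=0$.
\end{corollary}

{\bf Proof:}
Let $\cB_r\subset\cB$ be the closed subspace $a_1=\dots=a_r=0$. Setting the
first $r$ components equal to zero is continuous and preserves $\cP$, so
$\cP\cap\cB_r$ is dense in $\cB_r$. For $a\in\cO$ the barriers found in Section
2 already give a negative eigenvalue, and Step 1 is not needed. For $k>r$,
the maps $a^\lambda$ of Step 2 lie in $\cB_r$ when $a$ does. Step 3, carried out
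in $\cO\cap\cB_r$ for $k>r$, thus gives $D_ku=0$ for $k>r$. Now use (\ref{du})
and $\theta^a_j=dz_j$ for $j\leq r$. $\Box$

Real analytic CR structures are locally embeddable \cite{AH}. The next
result shows that this is lost completely in every larger
Denjoy--Carleman class. It covers the Gevrey classes, and also
quasianalytic ones such as $N_l=l!\,(\log(l+e))^l$.

\begin{corollary}
Let $M$ be real analytic and Lorentzian at $p$, and let $(N_l)$ be a
positive sequence with $(N_l/l!)^{1/l}\to\infty$. For every $\epsilon>0$ there is
an aberrant structure $M_a$ on $\Omega$ such that, in fixed real analytic
coordinates near $\overline\Omega$, we have
$|\partial^\alpha a|\leq\epsilon N_{|\alpha|}$ on $\Omega$ for all $\alpha$.
\end{corollary}

{\bf Proof:}
Take $\vartheta=1$, and use the norm
$\|a\|=\sup_\alpha\sup_\Omega|\partial^\alpha a|/N_{|\alpha|}$. Entire functions on
$\C^{n+1}$, restricted to $\Sigma$, extend holomorphically to a fixed complex
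neighborhood of $\overline\Omega$ in the given coordinates. For small $\rho>0$,
Cauchy's inequalities bound the norm of such a function by
$C_\rho=\sup_l l!\,\rho^{-l}/N_l<\infty$ times its supremum on the polydiscs of
radius $\rho$ centered in $\Omega$. So $\cP$ consists of maps of finite norm.
Let $\cB$ be its closure. For a barrier $h$ we have $\im h\geq-C\rho$ on these
polydiscs, with $C$ independent of $\rho$. Hence
$\|e^{i\lambda h}\|\leq C_\rho e^{C\rho\lambda}$. Choosing $C\rho<\delta$ proves {\bf (c)}.
Thus $\cB$ is admissible, and the deduction of Theorem \ref{main} applies
unchanged. $\Box$

\section{Compact examples}

{\bf Proof of Theorem \ref{global}:}
Put $n=m+1$. In the chart $x_0=1$ use the coordinates $w=z_1=x_1$ and
$z'=(z_2,\dots,z_n)=y$. We take
\[
\Omega=M=Q\setminus\{x_0=0\}=\{|z'|^2=1+|w|^2\},\qquad\vartheta=e^{-|w|^2}.
\]
The leaves are spheres, and $dw$ is nonzero on $T^{1,0}M$ because $z'\neq0$.
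For $q\in M$, the polynomial
\[
h=i\Big(1+\frac{z_0z_1+|w(q)|^2}{2}-\sum_{j=2}^n\overline{z_j(q)}\,z_j\Big)
\]
vanishes at $q$ and satisfies $\im h=\frac12|z'-z'(q)|^2$ on $M$. It is a
barrier, and its differential does not vanish on the leaf.

With $z_0=\overline w$, the elements of $\cP$ are defined on
$W\setminus\{x_0=0\}$, and they are holomorphic in $z'$. Every barrier has
$\im h\geq0$ on this whole set, by the maximum principle on the balls
$\{w=\mathrm{const}\}$. Hence the derivatives of order $l$ of
$\vartheta e^{i\lambda h}P$, in the chart $x_1=1$, are bounded near $\{x_0=0\}$ by a
constant times $(1+\lambda)^l|w|^{l'}e^{-|w|^2}$, for some $l'$. So the elements
of $\cP$ extend smoothly to $W$ and are flat along $\{x_0=0\}$. Let $\cB$ be
the closure of $\cP$ in $\cC^\infty(W,\C^n)$. Its elements are still flat along
$\{x_0=0\}$ and holomorphic in $z'$. In particular they are determined by
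their restrictions to $M$. The above bound shows that $\cB$ is admissible.

For $a\in\cB$ with $|a_1|<1$, the $\theta^a_j$ are the $(1,0)$ forms of an almost
complex structure on $W\setminus\{x_0=0\}$. It is integrable, since
(\ref{int}) holds there with $D_k=\partial/\partial z_k$. In the chart $x_1=1$, with
coordinates $\hat z_1=1/w$ and $\hat z_j=z_j/w$ for $j\geq2$, the same
structure is given by the forms $d\hat z_j-\hat a_j\,d\overline{\hat z_1}$, where
\[
\hat a_1=\frac{\overline w^2}{w^2}\,a_1,\qquad
\hat a_j=-\overline w^2\Big(\frac{a_j}{w}-\frac{z_ja_1}{w^2}\Big),\quad j\geq2 .
\]
By flatness, $\hat a$ is smooth across $\{x_0=0\}$ and depends continuously on
$a$ in the $\cC^\infty$ topology. We obtain an integrable almost complex
structure on all of $W$, which tends to the standard one as $a\to0$. On
$M\subset Q$ it induces $M_a$.

The Levi form of $Q$ has signature $(m-1,1)$, and $m\geq2$. So for $a$ in a
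small neighborhood $\cO$ of $0$, the induced structure on $Q$ is strictly
pseudoconcave and $a$ is small. By Lemma \ref{adapt} the hypothesis of
Theorem \ref{generic} holds. Hence $M_a$ is aberrant for a dense set of
$a\in\cO$. For such $a$, a CR distribution on an open subset of $Q$ is smooth
(\cite{HN1}, \cite{HN2}). Its differential vanishes off $\{x_0=0\}$, hence
everywhere. $\Box$

\section{Levi degenerate examples}

Step 1 allows us to dispense with the negative eigenvalue when the leaves
have a null direction.

\begin{proposition}\label{deg}
Let $\Omega\Subset M$ be a coordinate ball. Assume that at every $q\in\Omega$ there
is a barrier $h$ such that $dh(q)$ does not vanish on the leaf and
$\cL_{\Sigma,dh(q)}$ has a nonzero null vector. Then the CR structure of $M$ is
the limit in $\cC^\infty(\overline\Omega)$ of aberrant CR structures on $\Omega$.
\end{proposition}

{\bf Proof:}
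Take $\vartheta=1$, let $\cB$ be the closure of $\cP$ in
$\cC^\infty(\overline\Omega,\C^n)$, and let $\cO$ be a neighborhood of $0$ consisting
of small maps. Given $a\in\cO$ and $q\in\Omega$, modify $h$ by Lemma \ref{adapt}.
Brackets of sections of $T^{1,0}\Sigma$ and $T^{0,1}\Sigma$ are tangent to the
leaves. Hence the restriction of $\cL^a_{dh(q)}$ to $T^{1,0}_q\Sigma$ is the
original form $\cL_{\Sigma,dh(q)}$, and it is not positive definite. Theorem
\ref{generic} applies. $\Box$

\begin{example}\rm
Let $M$ be a smooth piece of the boundary of a convex domain in $\C^n$,
whose Levi form has a kernel of complex dimension at least two at every
point. Near a given point choose a linear coordinate $w$ with $dw\neq0$ on
$T^{1,0}M$. The supporting hyperplanes give affine barriers. Their
differentials are nonzero elements of $H^0M$, so they do not vanish on the
leaves. The Levi kernel meets the hyperplane $T^{1,0}\Sigma$ nontrivially.
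Thus Proposition \ref{deg} applies. In particular, every ball in the Levi
flat hyperplane $\C^m\times\R$, $m\geq2$, has arbitrarily small aberrant
deformations. Here the negative eigenvalue is produced by the second case
of Lemma \ref{null}.
\end{example}

\begin{example}\rm
Let $M=M'\times Y$, where $M'$ is the affine quadric of Section 6 and $Y$ is
any smooth generic CR manifold of positive CR dimension. The coordinate
$w$ and the barriers of $M'$ serve for $M$, and $T^{1,0}Y$ consists of null
vectors. So every point of $M$ has a neighborhood with arbitrarily small
aberrant deformations. One may take for $Y$ a coordinate patch of one of
the homogeneous manifolds of kind three in \cite[Section 7]{AHNP}. Then $M$
satisfies the hypotheses of \cite[Theorem 1.1]{AHNP}, and all its CR
functions extend holomorphically to full neighborhoods. After the
deformation, the constants are the only $\cC^1$-smooth CR functions left on
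connected open sets.
\end{example}

\end{document}
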